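# Global solutions of the tt\* equations and the Cecotti–Vafa connectedness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 1993 conjecture of Cecotti and Vafa that the real unitriangular matrices whose monodromy has all eigenvalues on the unit circle form a connected set. We determine the space of all global solutions of the tt\* equations with given distinct critical values. It is an explicit compact star-shaped set, so every solution deforms to the trivial one with linearly varying charges. We show that the Cecotti–Vafa recipe for the charges nevertheless depends on the path, and disprove a conjecture of Balnojan and Hertling. Finally, we realize all of Zuber's generalized Dynkin diagrams by global solutions.

## 1. Introduction

Zuber [Z] conjectured, and Xu [X] proved, a formula for the signature of a generalized Dynkin diagram in terms of its "charges". The formula was suggested by a general principle of Cecotti and Vafa [CV], and Xu ends by asking how the diagrams are related to their theory. We address both the principle and the question.

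Let $U=\operatorname{diag}(u_1,\dots,u_n)$. A *global solution* is a smooth map $H$ from $\mathbb C^*$ to the positive Hermitian matrices which depends only on $r=|z|$ and satisfies $H^tH=1$ and
$$\partial_{\bar z}(H^{-1}\partial_zH)=[U,U^\dagger],\qquad U^\dagger=H^{-1}U^*H. \tag{1}$$
No boundary condition is imposed. Unless stated otherwise the $u_i$ are distinct. Equation (1) is unchanged if $U$ is multiplied by a phase, so we assume $\operatorname{Re}u_1>\dots>\operatorname{Re}u_n$.

Let $\mathcal T_n$ be the set of real upper unitriangular $n\times n$ matrices $S$ whose *monodromy* $S^{-1}S^t$ has all eigenvalues on the unit circle. A global solution has a *Stokes matrix* $S\in\mathcal T_n$. It also has *charges* $q_1,\dots,q_n$, the limits as $r\to0$ of the eigenvalues of $Q=\frac r2H^{-1}\partial_rH$. The monodromy has eigenvalues $e^{-2\pi iq_j}$.

Cecotti and Vafa proposed to recover the charges themselves by deforming $S$ to the identity inside $\mathcal T_n$ and following the eigenvalues. To this end they conjectured that $\mathcal T_n$ is connected ([CV, p. 590]; see [BH, Remarks 1.2]).

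### Previous results

- Global solutions of Toda type were classified by McCoy–Tracy–Wu [MTW] for $n=2$, and by Guest–Its–Lin [GIL] and Mochizuki [M2] in higher rank. They form families of dimension at most $n/2$. Guest [G] calls Toda type "the limit of our present knowledge".
- Hertling and Sabbah [HS] proved that a global solution exists for every $U$ if $S+S^t\ge0$. Sabbah [Sa2] obtained global solutions from tame functions.
- Hertling [He] noted that "neither existence nor essential uniqueness" of the Cecotti–Vafa deformation was known.
- Balnojan and Hertling [BH] carried out the recipe on two simplices of Toeplitz matrices, the *HOR matrices*. Their Conjecture 1.6 would give connectedness and a well-defined spectrum on $\mathcal T_n$. They proved it for $n\le3$.

### New results

For a Hermitian matrix $B$, let $P_a$ be the spectral projection for the eigenvalue $a$. Put
$$\mathcal B(U)=\{B=B^*=-B^t:\ P_bUP_a=0\text{ whenever }b<a-1\}.$$

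**Theorem 1.** *There is a homeomorphism $B\mapsto H_B$ from $\mathcal B(U)$ onto the space of global solutions, with its $C^\infty_{\rm loc}$ topology. The charges of $H_B$ are the eigenvalues of $B$. Moreover:*

1. *The space of global solutions is compact and contractible, and the Stokes matrix embeds it in $\mathcal T_n$. In particular, only finitely many global solutions have an integral Stokes matrix.*
2. *The multisets of charges that occur are exactly those which are symmetric about $0$ and whose consecutive gaps are at most $1$.*
3. *If a global solution has Stokes matrix $S$ and charges $q_j$, there is a path $S_t$ of Stokes matrices of global solutions, with $S_0=1$ and $S_1=S$, whose charges are $tq_j$.*

For $n=2$, $\mathcal B(U)$ is an interval. For $n=3$ it is a ball with four segments attached. In general it has dimension $n(n-1)/2$.

**Theorem 2 (the Cecotti–Vafa conjecture).** *$\mathcal T_n$ is path connected for every $n$. More precisely, for any $U$, every $S\in\mathcal T_n$ can be joined to the Stokes matrix of a global solution by a path along which the monodromy eigenvalues are constant.*

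So the deformation always exists. It is not essentially unique.

**Theorem 3.**

1. *For every $n\ge5$ and every $U$, there are two global solutions with different charges whose Stokes matrices are joined by a path in $\mathcal T_n$ with constant monodromy eigenvalues. Hence no continuous choice of logarithms of the eigenvalues on $\mathcal T_n$ gives the charges of all global solutions.*
2. *Two HOR matrices of size $5$ with different spectra are joined by such a path. Thus Conjecture 1.6(b) of [BH] is false.*

The last theorem answers Xu's question at the level of tt\* geometry. Here $U$ may have repeated eigenvalues.

**Theorem 4.** *Take any of Zuber's $sl(N)$ graphs, with colouring $\tau$ and intersection form $T+T^t$, where $T$ is unitriangular and the vertices are ordered by colour. For $U=\operatorname{diag}(e^{-2\pi i\tau(a)/N})$ there is a global solution whose charges are Zuber's numbers $q_\lambda^{(R)}$, and whose Stokes pairing has matrix $T^{-1}$ in the basis of subdominant flat sections.*

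Section 5 also contains an application to Landau–Ginzburg models and a converse to the Hertling–Sabbah theorem.

We quote three existence theorems for harmonic metrics, stated as Facts A, B and C. As a bijection of sets, Theorem 1 is a rotation-invariant case of Fact A, due to Li and Mochizuki; compare [M3]. What we add is continuity under degeneration of the boundary data, and the deformations this makes possible. The scaling used for Theorem 2 is modelled on Simpson's deformation of local systems to variations of Hodge structure [Si3].

## 2. Harmonic metrics

Hermitian forms are antilinear in the first variable. Let $E$ be a holomorphic bundle with a holomorphic endomorphism $\Phi$. A metric $h$, with Chern connection $\nabla_h$, is *harmonic* if
$$D=\nabla_h+\Phi\,dz+\Phi^\dagger d\bar z$$
is flat. In a holomorphic frame this is (1) with $\Phi$ in place of $U$. We use three standard facts [Si1, Si2, Si3].

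- **(H1)** On the unit disc, if the eigenvalues of $\Phi$ are bounded by $A$, then $|\Phi(0)|_h\le C_n(1+A)$.
- **(H2)** In a holomorphic frame, bounds on $\Phi$ and on the matrices $H^{\pm1}$ of $h$ give interior bounds on all derivatives of $H$.
- **(H3)** If $D\psi=0$, then $\log|\psi|_h$ is subharmonic. If $b$ is holomorphic, then $\partial_z\partial_{\bar z}\log|b|_h^2\ge-|[\Phi,\Phi^\dagger]|_h$.

A *datum* consists of a rank $n$ pair $(E,\Phi)$ on $\mathbb C^*$, a nondegenerate holomorphic symmetric form $\eta$ for which $\Phi$ is symmetric, and a holomorphic involution $\iota$ of $E$ that covers $z\mapsto-z$ and preserves $\Phi$ and $\eta$. We require that:

- the eigenvalues of $z\Phi$ tend to $0$ as $z\to0$;
- the eigenvalues of $\Phi$ near $\infty$ are $\mu_i=u_i+O(z^{-2})$.

Near $\infty$ there is an $\eta$-orthonormal eigenframe $e=(e_i)$, with $\iota e_i=\varepsilon_ie_i$ and $\varepsilon_i=\pm1$. It is single valued, because the datum descends to the $z^2$-plane, where $e_i$ has monodromy $\varepsilon_i$. The *constant datum* is $(\mathbb C^n,U)$ with the standard $\eta$ and $\iota=1$.

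A metric is *compatible* if it is harmonic and $\eta:E\to E^\vee$ is an isometry. In an $\eta$-orthonormal frame the second condition reads $H^tH=1$. Then $h(x,y)=\eta(\kappa x,y)$, where $\kappa x=H^{-1}\bar x$ is a $D$-flat real structure. A metric is *even* if it is $\iota$-invariant.

Fix $\delta=\frac14\min_{i\ne j}|\operatorname{Re}(u_i-u_j)|$.

**Lemma 1.** *Let $h$ be compatible.*

*(a) Near $0$ we have $|z\Phi|_h\le C/|\log|z||$. The constant is independent of $h$, and is uniform for the fields $s\Phi$ with $s$ bounded.*

*(b) Suppose that $|\mu_i-u_i|\le\delta$ for $|z|\ge\rho$. On $|z|\ge2\rho$, the matrix $H$ of $h$ in the frame $e$ has bounded derivatives of all orders, and*
$$|H-1|+|dH|\le Ce^{-c|z|}.$$
*The constants depend only on $U$ and $\rho$.*

*Proof.* (a) The eigenvalues of $z\Phi$ are $O(|z|^{1/n})$. Apply (H1) in the coordinate $\log z$, on a disc of radius $\frac12|\log|z||$. This uses only that $h$ is harmonic.

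(b) The eigenprojection $\pi_i=\eta(e_i,\cdot)e_i$ has norm $|e_i|_h^2=H_{ii}$. It also equals $\prod_{j\ne i}(\Phi-\mu_j)/(\mu_i-\mu_j)$. So (H1) bounds $H$ and $H^{-1}=H^t$, and (H2) bounds the derivatives.

Put $v=\operatorname{tr}H-n=\frac12\operatorname{tr}(H+H^{-1}-2)$. Since $H^{\pm1}$ is bounded and $\Phi$ is diagonal with separated eigenvalues,
$$v\asymp|H-1|^2\asymp|H-H^t|^2\le C|[\Phi,H]|^2.$$
The equation for $H$ gives
$$\partial_z\partial_{\bar z}v\ge\operatorname{tr}\big(H[\Phi,\Phi^\dagger]\big)=\big|[\Phi,H]H^{-1/2}\big|^2\ge cv.$$
As $v$ is bounded, the maximum principle gives exponential decay. Interpolation with the bound on second derivatives gives the decay of $dH$. ∎

### Valuations

Let $K$ be the field of meromorphic germs at $0$. A *meromorphic structure* $\mathcal E$ is the $K$-span of a frame of $E$ on a punctured disc in which $\Phi$ and $\eta$ have entries in $K$. A basis $b=(b_j)$ of $\mathcal E$ and real *weights* $a_j$ define a *valuation*
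$$\nu\Big(\sum f_jb_j\Big)=\min_j(\operatorname{ord}f_j+a_j).$$
We say that $b$ *splits* $\nu$. The dual valuation is $\nu^\vee(x)=\inf_{y\neq0}(\operatorname{ord}\eta(x,y)-\nu(y))$. It is split by the $\eta$-dual basis, with weights $-a_j$. Duality reverses inequalities.

Call $\nu$ *admissible* if $\nu=\nu^\vee$ and $\nu(\Phi x)\ge\nu(x)-1$ for all $x$. If $g$ and $(\Phi_{ij})$ are the matrices of $\eta$ and $\Phi$ in a splitting basis, this means
$$\operatorname{ord}g_{ij}\ge a_i+a_j,\qquad \operatorname{ord}(g^{-1})_{ij}\ge-a_i-a_j,\qquad \operatorname{ord}\Phi_{ij}\ge a_j-a_i-1. \tag{2}$$

For a metric $h$, let $\mathcal E_h$ be the space of germs at $0$ of holomorphic sections of polynomial growth. Put $\nu_h(x)=\sup\{a:|x|_h=O(|z|^a)\}$.

**Fact A** (Li–Mochizuki [LM, Theorem 1.8]; Simpson [Si2] for the last sentence). *For any datum, $h\mapsto(\mathcal E_h,\nu_h)$ is a bijection from compatible metrics to meromorphic structures with an admissible valuation. If $\nu_h$ has weights $a_j$, the monodromy of $D$ has eigenvalues $e^{-2\pi ia_j}$.*

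In the language of [LM], admissible valuations are regular filtered Higgs bundles at $0$ with a perfect pairing. There is no choice at $\infty$: by Lemma 1(b), the filtered bundle there is given by the frame $e$ with weights $0$.

By uniqueness, $h$ is even if $(\mathcal E_h,\nu_h)$ is $\iota$-invariant. For the constant datum we always have $\mathcal E_h=K^n$, by Lemma 1(a) and the identity $H_{ii}=|\pi_i|_h$.

The next lemma allows both the weights and the splitting to move.

**Lemma 2.** *Fix a datum and a meromorphic structure $\mathcal E$. Let $s_k\to s>0$. Let $h_k$ be compatible for $s_k\Phi$, with a valuation on $\mathcal E$ split by $b^k$ with weights $a^k$. Suppose that $a^k\to a$, and that $b^k$ converges locally uniformly on a fixed punctured disc to a basis $b$ of $\mathcal E$. Suppose that the valuation $\nu$ defined by $(b,a)$ is self-dual.*

*Then $h_k$ converges in $C^\infty_{\rm loc}$ to a compatible metric for $s\Phi$ with valuation $\nu$.*

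*Proof.* By (H1), $|\Phi|_{h_k}$ is locally uniformly bounded. Where the eigenvalues of $\Phi$ are distinct, the eigenprojections give local two-sided bounds for $h_k$, as in Lemma 1(b).

The remaining points are isolated. Near such a point, take a holomorphic $\eta$-orthonormal frame. By (H3) and the maximum principle, the lengths of its vectors are bounded on a disc in terms of their boundary values. This bounds $H_k$ and $H_k^{-1}=H_k^t$. By (H2), every subsequence has a further subsequence converging to a compatible metric $h$. By Fact A it suffices to prove $\nu_h=\nu$.

By (H3) and Lemma 1(a), there are $C$ and $r_0$, independent of $k$, such that
$$\log|b_j^k|_{h_k}-C\log|\log|z||-\alpha\log|z|$$
is subharmonic on $0<|z|\le r_0$ for every real $\alpha$. If $\alpha<a_j$ and $k$ is large, this function tends to $-\infty$ at $0$. It is therefore bounded by its maximum on $|z|=r_0$, which is bounded in $k$. Passing to the limit gives $\nu_h(b_j)\ge a_j$.

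Hence $\mathcal E_h=\mathcal E$ and $\nu_h\ge\nu$. Both valuations are self-dual, so also $\nu_h\le\nu$. ∎

## 3. The Stokes matrix

Let $h$ be even and compatible. Flat sections are taken on the universal cover of $\mathbb C^*$. Their *Stokes pairing* is
$$\langle\psi,\psi'\rangle=h\big(\iota\psi(e^{i\pi}z),\psi'(z)\big).$$
It is independent of $z$, because $\iota$ carries $D$ to its $h$-dual connection $\nabla_h-\Phi\,dz-\Phi^\dagger d\bar z$.

Let $W=\operatorname{diag}(W_i)$, where $W_i=u_iz+O(1/z)$ is the odd primitive of $\mu_i$.

**Lemma 3.** *There is a unique flat frame $\Psi$ such that, in the frame $e$,*
$$\Psi e^{2\operatorname{Re}W}\to1\qquad(z\to\infty,\ 0\le\arg z\le\pi).$$
*It is $\kappa$-real. The matrix $S=(\langle\psi_i,\psi_j\rangle)$ is real and upper triangular, with diagonal entries $\varepsilon_i$.*

*If a sequence of data and metrics, with fixed signs $\varepsilon_i$, satisfies the hypothesis of Lemma 1(b) with the same $\rho$, and $(W,H)$ converges in $C^1_{\rm loc}$ on $|z|\ge2\rho$, then $\Psi$ and $S$ converge to those of the limit.*

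*Proof.* By Lemma 1(b), $D=d+2\operatorname{Re}dW+A$ with $A=O(e^{-c|z|})$. Write $\Psi=Ye^{-2\operatorname{Re}W}$. On a horizontal line $z=x+iy$, put $\phi_{ij}=2\operatorname{Re}(W_i-W_j)$ and consider
$$Y_{ij}(x)=\delta_{ij}-\int_{x_{ij}}^xe^{\phi_{ij}(x')-\phi_{ij}(x)}\,(A(\partial_x)Y)_{ij}(x')\,dx',$$
where $x_{ij}=-\infty$ for $i<j$ and $x_{ij}=+\infty$ otherwise. The exponential factor is at most $1$. So for large $y$ the equation is a contraction, and its solution satisfies $Y=1+O(e^{-c'y})$.

This gives the unique flat frame along the line for which $Y$ is bounded and $Y(+\infty)=1$. The limit $Y(-\infty)$ exists and is diagonal. Vertical parallel transport over a bounded distance preserves boundedness and both limits. So these frames fit together to a flat frame, and $Y(-\infty)$ is independent of $y$. Letting $y\to\infty$ gives $Y(-\infty)=1$, and existence follows.

Two frames with these asymptotics differ by a constant matrix. The two ends of the real axis show that it is $1$. Since $\kappa\Psi$ has the same asymptotics, $\kappa\Psi=\Psi$, and so $S$ is real. Evaluating the pairing at $z=x\to+\infty$ gives
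$$S_{ij}=e^{2\operatorname{Re}(W_i(x)-W_j(x))}(\varepsilon_i\delta_{ij}+o(1)),$$
which proves triangularity and gives the diagonal.

Continuity follows from dominated convergence in the integral equation on one fixed line, followed by parallel transport along compact paths. ∎

We call $S$ the *Stokes matrix*. Let $G$ be the $h$-Gram matrix of $\Psi$. The definition of $S$ is equivalent to the first of the following identities, and the other two follow from it:
$$\iota\Psi(e^{i\pi}z)=\Psi(z)G(z)^{-1}S^t,\qquad G(e^{i\pi}z)=SG(z)^{-1}S^t,\qquad \Psi(e^{2\pi i}z)=\Psi(z)S^{-1}S^t. \tag{3}$$

**Comparison with the usual definition.** For a global solution, $D$ extends to the flat connection $d+(U+Q/w)\,dw+U^\dagger dw'$ on $\{ww'>0\}$, with $r^2=ww'$. On $w'=\bar w$ this is $D$. On $ww'=1$ it is the linear system of [CV, D], with spectral parameter $1/w$.

Along $w'=\epsilon w+1/w$, with $w\to+\infty$ and $0\le\epsilon\le1$, a nonzero flat section has growth exponent $-(1+\epsilon)\operatorname{Re}u_i$ for some $i$. This exponent is continuous in $\epsilon$, because $U^\dagger$ is bounded for $r\ge1$. So $i$ does not depend on $\epsilon$, and the two systems define the same growth flag.

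On real sections our pairing is the usual one, $\eta(\psi(e^{i\pi}z),\psi'(z))$. A real bilinear form and a flag determine a unitriangular Gram matrix up to signs. So $S$ is the usual Stokes matrix, up to the usual conventions.

## 4. Charges

In this section $U$ is any diagonal matrix, and $H$ is any positive radial solution of (1), not necessarily orthogonal. The Stokes pairing is defined as above, with $\iota=1$.

**Proposition 4.** *The eigenvalues of $Q$ have limits $q_j$ as $r\to0$. Every nonzero constant vector satisfies $|v|_H=r^{q+o(1)}$ for some $q$, and the resulting filtration of $\mathbb C^n$ has jumps $q_j$, counted with multiplicity.*

*Let $\Gamma$ be the matrix of the Stokes pairing in any flat frame.*

1. *The eigenvalues of $\Gamma^{-1}\Gamma^*$ are $e^{-2\pi iq_j}$.*
2. *If $|\xi|=1$ and no $\operatorname{Re}(\xi e^{i\pi q_j})$ vanishes, then $\xi\Gamma+\bar\xi\Gamma^*$ has the same inertia as $\operatorname{diag}(\operatorname{Re}(\xi e^{i\pi q_j}))$.*
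3. *If $\Gamma^{-1}\Gamma^*$ is semisimple, then $\Gamma+\Gamma^*$ has the same inertia as $\operatorname{diag}(\cos\pi q_j)$, zeros included.*

Part 3 is the Zuber–Xu formula for an arbitrary solution. See [Ho] for the Toda case and [HSe] for the related limit mixed Hodge structure.

*Proof.* Put $t=\log r$, so that $\dot Q=2r^2[U,U^\dagger]$. Choose an $H$-unitary frame $F(t)$ with $\dot F=-QF$. The matrix $\widetilde Q=F^{-1}QF$ is Hermitian, and its derivative is $O(t^{-2})$ by Lemma 1(a). So it has a limit $Q_0$ as $t\to-\infty$.

For constant $v$, the vector $x=F^{-1}v$ satisfies $\dot x=\widetilde Qx$. The statement on growth is now Perron's theorem on asymptotically constant systems [Ha, Chapter X].

On the circle $z=re^{i\varphi}$, flat sections satisfy
$$\partial_\varphi\psi=-i(Q+zU-\bar zU^\dagger)\psi, \tag{4}$$
and $|zU|_H\to0$ as $r\to0$. Hence, with $A_r=F^{-1}\Psi(r)$,
$$\Gamma=A_r^*\big(e^{i\pi Q_0}+o(1)\big)A_r.$$
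This proves parts 1 and 2.

In the semisimple case, the eigenspaces of the monodromy are orthogonal for the pairing. On each of them the pairing is a phase times a Hermitian form. So $\Gamma$ is congruent to $\operatorname{diag}(d_j)$ with $|d_j|=1$. The eigenvalues of the monodromy determine the sum of the multiplicities of $d$ and $-d$. The jumps of the signature as $\xi$ varies determine their difference. Thus $\{d_j\}=\{e^{i\pi q_j}\}$. ∎

## 5. Proof of Theorem 1

**The bijection.** Let $H$ be a global solution, with valuation $\nu$. Then
$$\nu\Big(\sum z^kv_k\Big)=\min_k(k+\nu(v_k)).$$
The inequality $\ge$ follows from the triangle inequality and polynomial growth. For $\le$, recover $z^kv_k$ by averaging over rotations.

So $\nu$ is determined by a real filtration of $\mathbb C^n$. Splitting the filtration orthogonally, we obtain a unique Hermitian $B$ with $\nu=\nu_B$, where $\nu_B$ is split by an orthonormal eigenbasis of $B$ with the eigenvalues as weights.

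The $\eta$-dual of an orthonormal basis is its complex conjugate, so $\nu_B^\vee=\nu_{-\bar B}$. Therefore $\nu_B$ is admissible exactly when $B\in\mathcal B(U)$.

Conversely, for $B\in\mathcal B(U)$, Fact A gives a unique compatible $H_B$ with valuation $\nu_B$. Rotations of $z$ preserve both (1) and $\nu_B$, so $H_B$ is radial. By Proposition 4, its charges are the eigenvalues of $B$.

**Part 2.** The eigenvalues of $B$ are symmetric about $0$. Suppose that two consecutive ones satisfy $a-b>1$. By symmetry we may assume $a>0$. The sum of the eigenspaces with eigenvalue at least $a$ is then $U$-invariant, so it contains a coordinate vector. But it is $\eta$-isotropic, a contradiction.

Conversely, let $q_1\ge\dots\ge q_n$ be symmetric with gaps at most $1$. Choose $v$ with $v_i^2=\prod_{j\ne i}(u_i-u_j)^{-1}$. Then $v^tU^kv=0$ for $0\le k\le n-2$. So the spaces $F_k=\operatorname{span}(v,Uv,\dots,U^{k-1}v)$ form a complete flag, with $F_k^{\perp_\eta}=F_{n-k}$ and $UF_k\subset F_{k+1}$. The matrix with eigenvalue $q_k$ on $F_k\ominus F_{k-1}$ lies in $\mathcal B(U)$.

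**Topology and part 3.** The set $\mathcal B(U)$ is bounded by part 2. If $B_k\to B$, we can pass to a subsequence along which orthonormal eigenbases converge. This shows that $\mathcal B(U)$ is closed and, by Lemma 2, that $B\mapsto H_B$ is continuous. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.

If $B\in\mathcal B(U)$ and $0\le t\le1$, then $tB\in\mathcal B(U)$. This gives contractibility. The Stokes matrix is continuous by Lemma 3 and lies in $\mathcal T_n$ by Proposition 4. Since $H_0=1$, the Stokes matrices of $H_{tB}$ give part 3.

**Injectivity of the Stokes map.** Suppose that $H$ and $H'$ have the same $S$. Let $G,G'$ be the Gram matrices of their frames $\Psi,\Psi'$, and put
$$f=\log\big(\operatorname{tr}G^{-1}G'+\operatorname{tr}G'^{-1}G\big).$$
This function is subharmonic, by (H3) applied to the bundles of homomorphisms. It is invariant under $z\mapsto e^{i\pi}z$ by (3), and it tends to $\log2n$ at $\infty$. Integrating Lemma 1(a) along rays gives $f=O(\log|\log r|)$ at $0$. The maximum principle gives $f\le\log2n$, so $G=G'$.

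Thus $\Psi'\Psi^{-1}$ is a real flat isometry. It is therefore holomorphic, commutes with $U$ and preserves $\eta$. So it is a diagonal matrix of signs. It tends to $1$ at $\infty$, and hence $H=H'$. ∎

**Corollary 5 (Landau–Ginzburg models).** *Let $f$ be a cohomologically tame Morse function on a smooth affine variety, with distinct critical values. Let $q_j$ be its spectral numbers at infinity, shifted to be symmetric about $0$. Every Stokes matrix of $f$ is the endpoint of a path in $\mathcal T_n$ from the identity whose monodromy at time $t$ has eigenvalues $e^{-2\pi itq_j}$.*

*Proof.* By Sabbah [Sa2], the functions $zf$ define a global solution with charges $q_j$, whose Stokes matrix is one of those of $f$. Apply Theorem 1(3). The other Stokes matrices are obtained by braids and sign changes. These act continuously on $\mathcal T_n$, fix the identity and preserve the monodromy eigenvalues. ∎

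**Corollary 6 (converse to Hertling–Sabbah).** *Let $\Omega\subset\mathbb C^n$ be an open $\mathbb C^*$-invariant set of points with distinct coordinates. Suppose that $H(u)$ solves the full tt\* equations on $\Omega$: it is a pluriharmonic metric for the Higgs field $\operatorname{diag}(du_i)$, with $H^tH=1$ and $H(e^{i\varphi}u)=H(u)$. Then each global solution $z\mapsto H(zu)$ has $|q_j|\le\frac12$ and $S+S^t\ge0$.*

*Proof.* Apply (H1) on a disc of radius $cr$ centred at $ru$, in the direction of the $i$-th coordinate. This gives $H_{ii}(ru)=|\pi_i|_H\le C/r$ for small $r$. So all charges are at least $-\frac12$, and by symmetry at most $\frac12$. Along the path of Theorem 1(3), Proposition 4 gives $S_t+S_t^t>0$ for $t<1$. Let $t\to1$. ∎

## 6. Proof of Theorem 2

We use wild nonabelian Hodge theory with trivial Betti weights. Put $\Lambda(z)=e^{2\operatorname{Re}(Uz)}$.

**Fact B** (Sabbah [Sa1], Biquard–Boalch [BB], Mochizuki [M1, Theorem 16.1.1], with Simpson's table of residues [Si2]). *Let $V$ be an irreducible algebraic connection on $\mathbb C^*$. Assume that it is regular singular at $0$, with monodromy eigenvalues on the unit circle, and formally isomorphic to $d+2U\,dz$ at $\infty$. Let $\Psi_k$ be its canonical flat frames on the half-planes $k\pi\le\arg z\le(k+1)\pi$.*

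*Then $V$ has a harmonic metric, unique up to a scalar, for which the Gram matrix $G_k$ of $\Psi_k$ satisfies on its half-plane, for every $\epsilon>0$,*
$$G_k^{\pm1}=O(|z|^{-\epsilon})\ \text{ at }0,\qquad(\Lambda G_k\Lambda)^{\pm1}=O(|z|^\epsilon)\ \text{ at }\infty. \tag{5}$$
*For its Higgs field $\Phi\,dz$, the eigenvalues of $z\Phi$ tend to $0$ at $0$, and those of $\Phi$ tend to the $u_i$ at $\infty$.*

Condition (5) says that the metric is adapted to the Deligne–Malgrange filtration.

Fix $S\in\mathcal T_n$ and put $M=S^{-1}S^t$. Let $\mathcal C$ be the connected component containing $S$ of the set of matrices in $\mathcal T_n$ whose monodromy has the same characteristic polynomial as $M$. That set is real algebraic, so $\mathcal C$ is closed and path connected. We show that $\mathcal C$ contains the Stokes matrix of a global solution. Theorem 1(3) then joins $S$ to the identity.

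### Step 1. $S$ is the Stokes matrix of an even compatible metric on some datum

By taking direct sums, we may assume that the graph with an edge for each $S_{ij}\ne0$, $i<j$, is connected.

The irregular Riemann–Hilbert correspondence gives a connection $V$, regular at $0$ and of formal type $d+2U\,dz$, with
$$\Psi_0=\Psi_{-1}S=\Psi_1S^t,\qquad\Psi_{k+2}(e^{2\pi i}z)=\Psi_k(z).$$
Its monodromy in the frame $\Psi_0$ is $M$. A subconnection corresponds to a coordinate subspace preserved by $S$ and $S^t$, so $V$ is irreducible.

Let $h$ be the metric from Fact B, and let $G$ be the Gram matrix of $\Psi_0$ on the universal cover. The function $\log\det(\Lambda G\Lambda)$ is harmonic on $\mathbb C^*$, and constant by (5). Normalize it to be $0$.

Consider $\overline{G(z)}$ and $G'(z)=S^tG(e^{i\pi}z)^{-1}S$. Conjugation, inversion and congruence are isometries of the space of positive Hermitian matrices, so both are harmonic maps. Both transform by $G\mapsto M^tGM$ under a full turn, because $M$ is real and $M^tS^t=S=S^tM^{-1}$. So both define harmonic metrics on $V$.

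They satisfy (5) and have the same normalization. For $G'$ this follows from $G'_k(z)=G_{k+1}(e^{i\pi}z)^{-1}$ for $k=-1,0$. Uniqueness gives
$$\bar G=G,\qquad G(e^{i\pi}z)=SG(z)^{-1}S^t. \tag{6}$$

Let $\kappa$ be the flat real structure fixing $\Psi_0$. By (6) it is an isometry. So it preserves $\nabla_h$ and exchanges $\Phi$ and $\Phi^\dagger$. Thus $\eta=h(\kappa\,\cdot,\cdot)$ is a holomorphic symmetric form, $\Phi$ is $\eta$-symmetric, and $\eta:E\to E^\vee$ is an isometry.

Define $\iota$ by the first formula in (3), with $\Psi=\Psi_0$. By (6), it is a real isometry and $\iota^2=1$. The frame $\Psi_0G^{-1}$ is flat for the $h$-dual connection, so $\iota$ carries $D$ to that connection. Hence $\iota$ preserves $\nabla_h$ and $\Phi$.

The eigenvalues of $\Phi$ are now even, so they are $u_i+O(z^{-2})$. We have obtained a datum with an even compatible metric.

Let $\Psi$ and $S'$ be its frame and Stokes matrix from Lemma 3. Condition (5) at the two ends of the real axis shows that $\Psi_0=\Psi\operatorname{diag}(c_i)$. The $c_i$ are real, since both frames are. Then $S_{ij}=c_ic_jS'_{ij}$, and in particular $1=c_i^2\varepsilon_i$. So $\varepsilon_i=1$ and $c_i=\pm1$. After changing the signs of some $e_i$, we have $S'=S$.

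### Step 2. Deformation to the constant datum

For $0<s\le1$, let $h_s$ be the compatible metric for $s\Phi$ with the same valuation as $h$. It exists and is even by Fact A. It depends continuously on $s$ by Lemma 2.

Pull it back under $z\mapsto z/s$. The Higgs field becomes $\Phi(z/s)\,dz$, so we get a datum for the same $U$. Let $H_s$ be the matrix of the metric in the frame $e(z/s)$, and let $S_s$ be its Stokes matrix.

If $|\mu_i-u_i|\le\delta$ on $|z|\ge\rho$, then the new eigenvalues $\mu_i(z/s)$ satisfy the same bound on $|z|\ge s\rho$. By Lemma 3, $S_s$ is continuous in $s$. The weights have not changed, so by Fact A the monodromy eigenvalues are constant. Hence $S_s\in\mathcal C$.

As $s\to0$, we have $\mu_i(z/s)\to u_i$, and the regions $|z|\ge s\rho$ exhaust $\mathbb C^*$. By Lemma 1(b), a subsequence of $H_s$ converges in $C^\infty_{\rm loc}(\mathbb C^*)$. The limit $\widehat H$ is an even compatible metric on the constant datum. By Lemma 3, its Stokes matrix is a limit of matrices $S_s$, so it lies in $\mathcal C$.

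### Step 3. Deformation to a radial solution

Let $\nu$ be the valuation of $\widehat H$ on $K^n$. Any two valuations have a common splitting basis, since any two points of the building of $GL_n(K)$ lie in an apartment [BT]. Apply this to $\nu$ and the standard valuation. After multiplying by powers of $z$, we obtain a splitting basis $b(z)\in GL_n(\mathbb C\{z\})$ for $\nu$, with weights $a_j$.

For $0\le t\le1$, let $\nu_t$ be split by $b(tz)$ with the same weights. For $t>0$ it is obtained from $\nu$ by the substitution $z\mapsto tz$, so it is admissible and even.

The three matrices in (2) are $b^tb$, its inverse, and $b^{-1}Ub$. They are holomorphic at $0$. Replacing a holomorphic germ by its value at $0$ does not lower its order. So $\nu_0$ is admissible too. It is split by constant vectors, and is therefore invariant under rotations.

By Fact A and Lemma 2, the $\nu_t$ give a continuous path of even compatible metrics from $\widehat H$ to a global solution. The weights are constant, so the Stokes matrices stay in $\mathcal C$. ∎

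## 7. Proof of Theorem 3(1)

By Theorem 1(2), there is $B\in\mathcal B(U)$ with eigenvalues $\pm\frac75$, $\pm\frac45$ and $0$, the last with multiplicity $n-4$. Let $f$ and $g$ be unit eigenvectors for $\frac75$ and $\frac45$. Then $\bar f$ and $\bar g$ are eigenvectors for the opposite eigenvalues.

The matrix $X=\bar g\bar f^t-\bar f\bar g^t$ is skew-symmetric and $X^2=0$. So $\gamma_c=1+cz^2X$ is $\eta$-orthogonal. For $c\ge0$ put $\nu_c=\nu_B\circ\gamma_c^{-1}$. This valuation is self-dual and even.

It is also admissible. Indeed,
$$\gamma_c^{-1}U\gamma_c=U+cz^2[U,X]-c^2z^4XUX,$$
a constant matrix lowers $\nu_B$ by at most $\frac{14}5$, and $2-\frac{14}5\ge-1$.

The valuation $\nu_c$ is split by a basis of $\ker B$, with weights $0$, together with
$$f+cz^2\bar g,\quad g-cz^2\bar f,\quad\bar g,\quad\bar f,\qquad\text{of weights }\ \tfrac75,\ \tfrac45,\ -\tfrac45,\ -\tfrac75.$$
We have $\nu_c(z^2\bar g)=\frac65<\frac75$ and $\nu_c(z^2\bar f)=\frac35<\frac45$. So for $c>0$ these four vectors may be replaced by
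$$f,\quad g,\quad\bar g+c^{-1}z^{-2}f,\quad\bar f-c^{-1}z^{-2}g,\qquad\text{of weights }\ \tfrac65,\ \tfrac35,\ -\tfrac35,\ -\tfrac65.$$
As $c\to\infty$, this basis converges. The limit defines the self-dual valuation $\nu_{B'}$, where $B'$ has the same eigenvectors as $B$ and eigenvalues $\pm\frac65$, $\pm\frac35$, $0$.

By Lemma 2, the metrics with valuations $\nu_c$ extend to a continuous path $H^{(c)}$, $0\le c\le\infty$, from $H_B$ to $H_{B'}$. Their Stokes matrices vary continuously by Lemma 3, and have constant monodromy eigenvalues by Fact A. The charges of the endpoints differ. ∎

## 8. Cyclic configurations

Let $N\ge2$ and $\zeta^x=e^{-2\pi ix/N}$. Give each coordinate $a$ a colour $\tau(a)\in\{0,\dots,N-1\}$, order the coordinates by colour, and put $U=\operatorname{diag}(\zeta^{\tau(a)})$. Let $H$ be an even positive solution of (1), with $H-1$ and $dH$ exponentially small at $\infty$.

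### Subdominant sections

The construction of $\Psi$ in Lemma 3 works in any half-plane with generic boundary direction. It also works with repeated eigenvalues, if entries are replaced by blocks.

Let $a$ have colour $j$. On a generic ray close to $\arg z=2\pi j/N$, the exponential $e^{-2\operatorname{Re}(\zeta^jz)}$ is smaller than those of the other colours. So there is a unique flat section $y_a$ which on that ray satisfies
$$y_a=e^{-2\operatorname{Re}(\zeta^jz)}(e_a+o(1)). \tag{7}$$
It is a column of the canonical frames of both half-planes bounded by the ray. Hence (7) holds for $|\arg z-2\pi j/N|\le\pi/2$. We call the $y_a$ the *subdominant* sections, and put $\Gamma_{ab}=\langle y_a,y_b\rangle$.

Suppose that $a$ and $b$ have colours $j\ge k$. Evaluating on the ray $\arg z=-\frac\pi2+\frac{\pi(j+k)}N$ gives
$$\Gamma_{ab}=e^{-4r\sin(\pi(j-k)/N)}(\delta_{ab}+o(1)).$$
So $\Gamma$ is upper unitriangular, with identity blocks on the diagonal. It is real if $H^tH=1$.

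### Toda solutions

Take one coordinate $e_j$ of each colour. Let $m$ range modulo $N$ over either $\mathbb Z$ or $\mathbb Z+\frac12$, and put $f_m=\sum_{j=0}^{N-1}\zeta^{mj}e_j$. Then $Uf_m=f_{m+1}$. If $Hf_m=h_mf_m$, equation (1) becomes
$$\partial_z\partial_{\bar z}\log h_m=h_m/h_{m-1}-h_{m+1}/h_m.$$

**Fact C** (Mochizuki [M2]). *If $\sum q_m=0$ and $q_{m+1}\ge q_m-1$ for all $m$, this system has a unique positive radial solution with $\prod h_m=1$ and $h_m=r^{2q_m+o(1)}$ at $0$.*

At $\infty$, (H1) bounds the $h_m$. The differential inequality for $\operatorname{tr}H$ in Lemma 1(b) then shows that $H-1$ and $dH$ decay exponentially. By uniqueness, shifting the $q_m$ shifts the $h_m$, and replacing $q_m$ by $-q_{-m}$ replaces $h_m$ by $1/h_{-m}$.

The next lemma is a form of the Stokes computation in [GIL, M2]. We prove it in our normalization.

**Lemma 7.** *For this solution, $\Gamma^{-1}$ is the upper triangular Toeplitz matrix with first row $(1,c_1,\dots,c_{N-1})$, where*
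$$x^N+c_1x^{N-1}+\dots+c_N=\prod_m\big(x-e^{2\pi i(m+q_m)/N}\big).$$

*Proof.* Define the unitary matrix $Z$ by $Zf_m=\zeta^{-m}f_m$. Then $Ze_j=e_{j+1}$ for $j<N-1$, $UZ=\zeta ZU$, and $ZH=HZ$.

The operator $(R\psi)(z)=Z\psi(e^{-2\pi i/N}z)$ acts on flat sections. It preserves the pairing and sends $y_j$ to $y_{j+1}$ for $j<N-1$. Letting $r\to0$ in (4) shows that its eigenvalues are $e^{2\pi i(m+q_m)/N}$.

Put $t_l=\langle y_0,R^ly_0\rangle$. Then $\Gamma_{jk}=t_{k-j}$, with $t_0=1$ and $t_l=0$ for $-N<l<0$. With $c_0=1$, the Cayley–Hamilton theorem gives $\sum_{p=0}^lc_pt_{l-p}=0$ for $0<l<N$. This is the assertion. ∎

### Proof of Theorem 3(2)

Take $N=5$, integral $m$, and
$$(q_{-2},\dots,q_2)=\big(\tfrac75,\tfrac45,0,-\tfrac45,-\tfrac75\big).$$
Define $B$ by $Bf_m=q_mf_m$. Then $B\in\mathcal B(U)$. Section 7 applies, after a small rotation of $z$ to separate the real parts of the $u_i$. Both endpoints of its path $H^{(c)}$ are Toda solutions.

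The matrices $\Gamma(H^{(c)})^{-1}$ form a continuous path in $\mathcal T_5$. The monodromy eigenvalues along it are the five fifth roots of unity. By Lemma 7, its endpoints are the Toeplitz matrices of
$$\prod_{k\in\{0,\pm1,\pm3\}}(x-e^{2\pi ik/25})\qquad\text{and}\qquad\prod_{k\in\{0,\pm2,\pm4\}}(x-e^{2\pi ik/25}).$$

These belong to the family $T_{\rm HOR2}(5,\mathbb R)$ of [BH]. If the roots are $e^{-2\pi i\beta_j}$ with $0=\beta_1<\dots<\beta_5<1$, the spectral numbers defined there are $5\beta_j-j+1$. The two spectra are therefore
$$\{0,\pm\tfrac45,\pm\tfrac75\}\qquad\text{and}\qquad\{0,\pm\tfrac35,\pm\tfrac65\}.$$
Conjecture 1.6(b) of [BH] asserts that HOR matrices joined by a path with constant monodromy eigenvalues have the same spectrum. ∎

### Proof of Theorem 4

We recall the data of a graph from [Z]. It has commuting real normal matrices $\mathcal G_1,\dots,\mathcal G_{N-1}$, with $(\mathcal G_k)_{ab}=0$ unless $\tau(b)\equiv\tau(a)+k \pmod N$. The matrix $T$ has identity diagonal blocks, and $T_{ab}=(\mathcal G_{\tau(b)-\tau(a)})_{ab}$ for $\tau(a)<\tau(b)$.

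An exponent $\lambda$ is encoded by real numbers $p_1\ge\dots\ge p_N\ge p_1-1$ with sum $0$. On the image of the joint spectral projection $\Pi_\lambda$, the matrix $\mathcal G_k$ acts by the $k$-th elementary symmetric function $\sigma_k$ of the numbers $e^{-2\pi ip_l}$. Following Xu, put
$$q_{l-1/2}(\lambda)=-Np_l+\tfrac{N+1}2-l\qquad(1\le l\le N).$$
Zuber's charge is $q^{(R)}_\lambda=q_{-1/2}(\lambda)$.

These numbers satisfy the hypotheses of Fact C. Let $H_\lambda$ be the Toda solution, with eigenvalues $h_m(\lambda)$ and matrix $\Gamma_\lambda$. The polynomial in Lemma 7 is $\prod_l(x+e^{-2\pi ip_l})$. So $\Gamma_\lambda^{-1}$ has first row $(1,\sigma_1,\dots,\sigma_{N-1})$.

We have $U\Pi_\lambda U^{-1}=\Pi_{\lambda^+}$ and $\overline{\Pi_\lambda}=\Pi_{\bar\lambda}$, where
$$\lambda^+=(p_2,\dots,p_N,p_1-1)+\tfrac1N(1,\dots,1),\qquad\bar\lambda=(-p_N,\dots,-p_1).$$
Also $q_m(\lambda^+)=q_{m+1}(\lambda)$ and $q_m(\bar\lambda)=-q_{-m}(\lambda)$. Put $U^m=\operatorname{diag}(\zeta^{m\tau(a)})$ and define
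$$H=\sum_\lambda h_{-1/2}(\lambda)\,U^{-1/2}\Pi_\lambda U^{1/2}.$$
For $v\in\operatorname{im}\Pi_\lambda$ and half-integral $m$, the vector $U^mv$ is an eigenvector of $H$ with eigenvalue $h_m(\lambda)$. Its complex conjugate has eigenvalue $h_{-m}(\bar\lambda)=1/h_m(\lambda)$. So $H^tH=1$.

Let $J:\mathbb C^N\to\mathbb C^n$ send $e_j$ to the component of $v$ of colour $j$. Then $Jf_m=U^mv$. Hence $J$ and $J^*$ intertwine the matrices $U$, $U^*$ and $H$ with their Toda counterparts. As $\lambda$ and $v$ vary, the images of these maps span $\mathbb C^n$. It follows that $H$ solves (1), and its charges are the $q_\lambda^{(R)}$.

The maps $J$ and $J^*$ also intertwine the subdominant frames, by the uniqueness in (7). So $\Gamma J=J\Gamma_\lambda$. The definition of $T$ gives $TJ=J\Gamma_\lambda^{-1}$. Therefore $\Gamma=T^{-1}$. ∎

For the class II graphs considered by Xu, the numbers $e^{-2\pi ip_l}$ are distinct. So each operator $R$ is semisimple, and hence so is the monodromy, which is $-R^{-N}$ on each block. The form $T+T^t$ is congruent to $\Gamma+\Gamma^t$. Proposition 4(3) therefore gives Zuber's conjecture by the tt\* argument that [Z] suggested and [X] was unable to carry out.
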